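\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prob}[1]{\operatorname{Pr}\left[#1\right]}
\newcommand{\ex}[1]{\operatorname{E}\left[#1\right]}
\newcommand{\Main}{\textsc{Main}}
\newcommand{\Repair}{\textsc{Repair}}

\title{Prophets, Matchings, and the Independence Benchmark\\
for Online Contention Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a platform learns, one pair at a time, whether two of its users can be
matched, and must accept or decline each match on the spot. If every user has at
most one opportunity in expectation, what acceptance probability can the
platform promise to every pair? This is online contention resolution for
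matchings. If different users were available independently, the answer would be
$\alpha=(3-\sqrt5)/2\approx0.38197$. This value is known to be attainable in
bipartite graphs and in graphs with vanishing edge probabilities, and it has
been conjectured to be optimal.

We show that $\alpha$ is not the optimal constant in either class, nor in
general graphs. In bipartite graphs we achieve $0.3826$, which also improves the
best known prophet inequality for bipartite matching with edge arrivals. With
vanishing probabilities we achieve $0.384$. In general graphs, on the other
hand, no algorithm achieves $0.38$; the previous upper bound was $0.390$. Hence
general graphs are strictly harder than bipartite graphs, and large edge
probabilities are strictly harder than small ones.

Both algorithms are analyzed by cutting edges into infinitesimal pieces, a
step that resembles the Poissonization argument of Esfandiari, HajiAghayi, Lucier and
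Mitzenmacher for the best-choice problem.
\end{abstract}

\section{Introduction}

Suppose the edges of a graph are shown to us in an order chosen by an adversary.
Each edge $e$ turns out to be \emph{active} with a known probability $x_e$,
independently of the others, and the vector $x$ is a fractional matching. We may
select an active edge only when it appears, and the selected edges must form a
matching. We would like to select every edge $e$ with probability at least
$c\,x_e$, with $c$ as large as possible. An algorithm that does so is a
\emph{$c$-selectable online contention resolution scheme} (OCRS)~\cite{FSZ16}.

For a concrete example, think of a labor platform that proposes jobs to workers.
It can estimate how likely each proposal is to suit both sides, but it does not
control the order in which the replies come. If it confirms every match it can,
pairs that reply late will usually find the worker or the job taken. How should
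it hold back so as to be fair to all pairs?

\paragraph{Prophets: A Related Problem}
In the matching prophet inequality, the edges arrive with independent random
weights, and we compare the weight we collect with the expected weight of the
best matching in hindsight. A $c$-selectable OCRS yields the ratio $c$. Gravin
and Wang~\cite{GW19} obtained the ratio $1/3$ in bipartite graphs. Ezra,
Feldman, Gravin and Tang~\cite{EFGT22} gave a $0.337$-selectable OCRS for all
graphs. MacRury, Ma and Grammel~\cite{MMG23} improved this to $0.344$, and to
$0.349$ in bipartite graphs, and proved an upper bound of $0.4$ for general
graphs.

This line of work has a natural target, already discussed in~\cite{EFGT22}. If
each edge is selected with probability exactly $c\,x_e$, then each vertex stays
free with probability at least $1-c$. If the two ends of an edge were free
independently, the scheme could go on as long as $c\le(1-c)^2$. The largest such
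$c$ is the \emph{independence benchmark}
\[
\alpha=\frac{3-\sqrt5}{2}=0.381966\ldots
\]
Ma, MacRury and Nuti~\cite{MMN24} attained $\alpha$ in the limit of vanishing
edge probabilities. They showed that no scheme exceeds $0.390$, and that no
scheme with a certain concentration property exceeds $\alpha$. Recently Aminian,
Niazadeh and Nuti~\cite{ANN26} attained $\alpha$ in all bipartite graphs, and
proved it optimal among what they call stationary schemes. The benchmark is
conjectured to be optimal without any restriction on the scheme
(\cite{MMN24}; see \cite[Section~5.2]{ANN26}).

\paragraph{Our Contributions}
The conjecture can be asked of bipartite graphs, of graphs with vanishing
probabilities, and of general graphs. We resolve it in all three cases.

Our first result is a $0.3826$-selectable OCRS for bipartite graphs with
arbitrary edge probabilities (Theorem~\ref{thm:bip}). It gives a prophet
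inequality with the same ratio.

We next consider simple graphs, not necessarily bipartite, in which every edge
probability is at most $\varepsilon$. Here we give a scheme with selectability
$0.3843-2\varepsilon^{1/3}$ (Theorem~\ref{thm:small}). So the benchmark can be
beaten in both classes where it had been reached.

Finally, we prove that in general graphs the benchmark cannot even be reached:
no OCRS is $0.38$-selectable (Theorem~\ref{thm:hard}). Thus $\alpha$ is a valid
upper bound for general graphs, but it is not tight. To our knowledge, these
results give the first separation between bipartite and general graphs for this
problem, and the first between vanishing and arbitrary probabilities. We do not
determine the optimal constants themselves.

\subsection{Results and Techniques}

Under the benchmark, an edge is hard to serve only if it arrives late at both of
its ends. Such edges carry little probability at any one vertex. Both of our
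schemes exploit this by tossing a single coin at the outset. With high
probability they run a rule that aims above $\alpha$ and falls short on the late
edges. With the remaining probability they do nothing except make up the
shortfall. The second rule meets little contention, so it is very effective. The
coin makes all vertices positively correlated, which is why the bound
of~\cite{MMN24} for concentrated schemes does not apply.

In bipartite graphs the first rule follows a Gibbs distribution on matchings, as
in~\cite{ANN26}. The difference is that we use a Gibbs distribution that may be
too large to implement, and we keep following it by pretending to select some
inactive edges. The main step is to show that the expected number of pretended
edges at a vertex is only \emph{quadratic} in the amount by which we overshoot
$\alpha$.

The hard instance gives two vertices $u,v$ a common neighbor, which at most one
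of them can take, and later tests whether both are free. Such tests by late
edges of tiny probability are used in~\cite{MMG23}, and our layered construction
is in the spirit of the hard instances of~\cite{MMN24}. To limit what a global
coin can do, we attach every layer to a slowly moving average of the earlier
layers.

\subsection{Comparison with Poissonization}

Esfandiari, HajiAghayi, Lucier and Mitzenmacher~\cite{EHLM20} study the
probability of stopping at the largest of several independent values. They
replace each value, in the analysis only, by many small copies whose maximum has
the same law. The split instance has a Poisson limit that can be computed
exactly, and it gives a bound for the original instance. They also isolate a
``no-superstars'' regime, in which no single item matters and the problem
behaves like its symmetric version.

Our bound at each vertex can be described in similar terms. Given the rest of a Gibbs matching,
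the edge at a vertex $u$ is the winner of a race between Poisson clocks. There
is one clock for each available edge, and one of rate $1$ for staying unmatched.
Splitting a clock into many slow clocks does not change the law of the winner,
and it can only increase our bound on the pretended selections. In the limit
this bound is an elementary integral that does not depend on the graph
(Lemma~\ref{lem:short}). In the no-superstars regime, splitting the edges reduces
the analysis to one differential equation (Lemma~\ref{lem:plans}).

\subsection{Outline of Paper}

Section~\ref{sec:notation} fixes the model. Section~\ref{sec:bip} treats
bipartite graphs, Section~\ref{sec:small} treats small probabilities, and
Section~\ref{sec:hard} proves the upper bound. Open problems are in
Section~\ref{sec:conclusion}. The appendices contain further related work and
the proofs of the supporting lemmas.

\section{Notation}\label{sec:notation}

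An instance is a finite graph $G=(V,E)$, a point $x$ in its matching polytope,
and an order on $E$. We delete edges with $x_e=0$. We write $\delta(v)$ for the
set of edges at $v$, so $\sum_{e\in\delta(v)}x_e\le1$, and we write
$t^+=\max\{t,0\}$. A vertex is \emph{free} if no edge selected so far covers it.

The order is fixed before any randomness is drawn. Our schemes know $G$ and $x$
but not the order. Our upper bound holds even for schemes that know the order.
We place no restriction on running time.

We use the standard \emph{exact selection rule}~\cite{Ala14,EFGT22}. Suppose
that each edge $e$ comes with a target $\rho_e\ge0$, which depends only on $G$,
$x$ and the order up to $e$. Let $P_e$ be the probability that both ends of $e$
are free when it arrives; this is determined by the earlier edges. If $e$ is
active and both ends are free, the rule selects $e$ with probability
$\rho_e/(x_eP_e)$, read as $0$ when $\rho_e=0$. As long as $\rho_e\le x_eP_e$
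at every step, each edge $e$ is selected with probability exactly $\rho_e$.

\section{Beating the Benchmark in Bipartite Graphs}\label{sec:bip}

In this section we prove the following theorem. Parallel edges are allowed.

\begin{theorem}\label{thm:bip}
There is a $0.3826$-selectable OCRS for matchings in bipartite graphs.
\end{theorem}

Throughout the section we set
\[
b=0.39,\qquad D=b-(1-b)^2=0.0179,\qquad
\omega=\frac{D^2}{2b(1-b)}<0.000674 .
\]
The \emph{Gibbs distribution} with weights $\lambda_e>0$ picks a matching $M$
with probability proportional to $\prod_{e\in M}\lambda_e$. Let $F_v$ be the
probability that $M$ does not cover $v$. The next lemma is known. Its inequality
goes back to Heilmann and Lieb~\cite{HL72} and underlies the scheme
of~\cite{ANN26}. We include a proof in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:gibbs}
If $G$ is bipartite, there are weights for which $\prob{e\in M}=b\,x_e$ for all
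$e$. They satisfy $\lambda_eF_uF_v\le b\,x_e$ for every edge $e=uv$.
\end{lemma}

We fix these weights, and note that $F_v\ge1-b$ for all $v$.

\subsection{The Main Rule}

The rule \Main\ builds a Gibbs matching $M$ one edge at a time. When $e$ arrives,
let $q_e$ be the Gibbs probability that $e\in M$, conditioned on which of the
earlier edges are in $M$.
\begin{itemize}
\item If $e$ is active, then with probability $\min\{1,q_e/x_e\}$ we put $e$ in
$M$ and select it.
\item If $e$ is inactive, then with probability $(q_e-x_e)^+/(1-x_e)$ we put $e$
in $M$ without selecting it.
\end{itemize}
In total $e$ enters $M$ with conditional probability $q_e$, so $M$ has exactly
the Gibbs distribution. The selected edges lie in $M$ and hence form a matching.
Moreover,
\begin{equation}\label{eq:main}
\prob{\Main\text{ selects }e}=\ex{\min\{q_e,x_e\}}=b\,x_e-d_e,
\qquad\text{where } d_e=\ex{(q_e-x_e)^+}.
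\end{equation}
We call $d_e$ the \emph{shortfall} of $e$. It is a deterministic number that
depends on the order only through the set of edges before $e$. It can therefore
be computed when $e$ arrives.

\begin{lemma}\label{lem:short}
For every arrival order, $d_e\le D\,x_e$ for each edge $e$, and
$\sum_{e\in\delta(u)}d_e\le\omega$ for each vertex $u$.
\end{lemma}

\begin{proof}
Fix $u$ and let $K=b/((1-b)F_u)$. By Lemma~\ref{lem:gibbs},
$\lambda_e\le Kx_e$ for all $e\in\delta(u)$.

Let $N=M\setminus\delta(u)$. For $e\in\delta(u)$, let $q'_e$ be the probability
that $e\in M$ given both $N$ and which of the edges before $e$ are in $M$. Then
$q_e$ is a conditional expectation of $q'_e$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
d_e\le\ex{(q'_e-x_e)^+}.
\end{equation}

Now condition on $N$. Let $e_1,\dots,e_k$ be the edges at $u$ whose other end is
not covered by $N$, in order of arrival. All other edges at $u$ have $q'_e=0$.
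Put
\[
T_i=1+\sum_{j\ge i}\lambda_{e_j}\qquad(1\le i\le k+1).
\]
Given $N$, the matching contains $e_i$ with probability $\lambda_{e_i}/T_1$, and
it leaves $u$ uncovered with probability $1/T_1$. In particular
$\ex{1/T_1}=F_u$. With probability $T_i/T_1$ it contains none of
$e_1,\dots,e_{i-1}$, and then $q'_{e_i}=\lambda_{e_i}/T_i$. Otherwise
$q'_{e_i}=0$. Hence
\begin{equation}\label{eq:race}
\ex{(q'_{e_i}-x_{e_i})^+\mid N}
=\frac{(\lambda_{e_i}-x_{e_i}T_i)^+}{T_1}
\le\frac{\lambda_{e_i}}{T_1}\Big(1-\frac{T_i}{K}\Big)^+ .
\end{equation}
Since $T_i\ge1$, Inequalities \eqref{eq:jensen} and \eqref{eq:race} give the
first claim:
\[
d_e\le\Big(1-\frac1K\Big)^+\prob{e\in M}=\big(b-(1-b)F_u\big)^+x_e\le D\,x_e .
\]

For the second claim, cut the weight $\lambda_{e_i}$ into infinitesimal pieces
that fill the interval $[T_{i+1},T_i]$. These intervals tile $[1,T_1]$, and
$(1-T/K)^+$ is nonincreasing in $T$. Therefore
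\[
\sum_{i=1}^k\lambda_{e_i}\Big(1-\frac{T_i}{K}\Big)^+
\le\int_1^\infty\Big(1-\frac TK\Big)^+dT=\frac{\big((K-1)^+\big)^2}{2K}.
\]
The right side does not depend on $N$. Summing \eqref{eq:race} over $i$ and
averaging over $N$, we obtain
\[
\sum_{e\in\delta(u)}d_e\le F_u\,\frac{\big((K-1)^+\big)^2}{2K}
=\frac{\big((b-(1-b)F_u)^+\big)^2}{2b(1-b)}\le\omega. \qedhere
\]
\end{proof}

\subsection{Repairing the Shortfall}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $R=D+2\omega$, and let \Repair\ be the exact selection rule with targets
$\rho_e=d_e/R$. We check by induction that it is well defined. Suppose it has
met its targets before $e$. By Lemma~\ref{lem:short}, each end of $e$ is covered
with probability at most $\omega/R$. So
\[
x_eP_e\ge x_e\Big(1-\frac{2\omega}R\Big)=\frac{D\,x_e}{R}\ge\rho_e .
\]

Our scheme tosses one coin at the start. It runs \Main\ on the whole input with
probability $1/(1+R)$, and otherwise it runs \Repair. By \eqref{eq:main}, it
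selects $e$ with probability
\[
\frac{b\,x_e-d_e}{1+R}+\frac{R}{1+R}\cdot\frac{d_e}{R}
=\frac{b}{1+R}\,x_e\ge\frac{0.39}{1.01925}\,x_e>0.3826\,x_e. \qedhere
\]
\end{proof}

The usual reduction~\cite{FSZ16} turns this into a prophet inequality.

\begin{corollary}
Suppose the edges of a bipartite graph have independent nonnegative weights with
known distributions and finite means, and arrive in an unknown fixed order. Some
online algorithm selects a matching whose expected weight is at least $0.3826$
times the expected maximum weight of a matching.
\end{corollary}

\begin{proof}
Let $M^*$ be a maximum-weight matching and let $x_e=\prob{e\in M^*}$. Declare $e$
active when its weight $w_e$ lies in the top $x_e$-quantile, breaking ties at
random, and run the scheme of Theorem~\ref{thm:bip}. The scheme sees only which
edges are active. So it collects from $e$ at least $0.3826$ times
$\ex{w_e\mathbf 1\{e\text{ active}\}}$, and this expectation is at least
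$\ex{w_e\mathbf 1\{e\in M^*\}}$.
\end{proof}

\section{Improved Selectability without Superstars}\label{sec:small}

We now drop bipartiteness and assume instead that all probabilities are small.
This is the vanishing regime of~\cite{MMN24}. We borrow the name of the analogous
condition in~\cite{EHLM20}.

\begin{definition}
An instance has \emph{no $\varepsilon$-superstars} if $G$ is simple and
$x_e\le\varepsilon$ for all $e$.
\end{definition}

\begin{theorem}\label{thm:small}
For every $\varepsilon\in(0,1)$, there is a
$(0.3843-2\varepsilon^{1/3})$-selectable OCRS for instances with no
$\varepsilon$-superstars.
\end{theorem}

Without superstars, vertices are nearly independent under the exact selection
rule. This lets us replace the random process by a deterministic one.

\begin{definition}
A \emph{plan} assigns to each arriving edge $e$ a rate $a_e\ge0$, which depends
only on $x$ and the order up to $e$. At any time, the \emph{reserve} of a vertex
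$v$ is $A_v=1-\sum_f a_fx_f$, where the sum is over the edges at $v$ that have
already been processed. The plan is \emph{admissible} if $a_e\le A_uA_v$
whenever an edge $e=uv$ arrives.
\end{definition}

The reserves of an admissible plan stay in $[0,1]$. Approximate independence of
the following kind is also the basis of the scheme in~\cite{MMN24}. We give a
short proof in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:indep}
On an instance with no $\varepsilon$-superstars, every admissible plan yields a
scheme that selects each edge $e$ with probability at least
$(a_e-2\varepsilon^{1/3})x_e$.
\end{lemma}

In this section we set $b=0.42$, $q=0.915$, $p=1-q$ and $c=qb=0.3843$. We use
two plans. The first has rates $a_e$ and reserves $A_v$. The second has rates
$r_e$ and reserves $B_v$. When $e=uv$ arrives, we put
\[
a_e=\min\{b,A_uA_v\},\qquad r_e=\frac{q\,(b-a_e)}{p}.
\]
Thus $qa_e+pr_e=c$ for every edge.

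\begin{lemma}\label{lem:plans}
Both plans are admissible.
\end{lemma}

\begin{proof}
The first plan is admissible by definition, and its reserves are always at least
$1-b$. For the second, fix a vertex $v$. Let its \emph{age} $s\in[0,1]$ be the
total probability of its edges processed so far. Then
\begin{equation}\label{eq:mean}
qA_v+pB_v=1-cs .
\end{equation}
Cut each edge at $v$ into infinitesimal pieces, so that $A_v$ becomes a
nonincreasing piecewise linear function of $s$. The other end of each edge has
reserve at least $1-b$, so $dA_v/ds\le-\min\{b,(1-b)A_v\}$. Hence
$A_v(s)\le\bar A(s)$, where $\bar A$ solves
\[
\bar A'=-\min\{b,(1-b)\bar A\},\qquad \bar A(0)=1 .
\]
The function $\bar A$ is convex. It is linear until it reaches $b/(1-b)=21/29$,
at age $s_1=8/(29b)$, and then it decays exponentially. So
\[
\bar A(1)=\tfrac{21}{29}\exp\big(-0.58(1-s_1)\big)
\le\tfrac{21}{29}\exp(-0.199)<0.5935 .
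\]
Let $\Delta(s)=1-cs-\bar A(s)$. This function is concave, with $\Delta(0)=0$ and
$\Delta(1)>0.0222$, so it is nonnegative on $[0,1]$. By \eqref{eq:mean},
\[
p\,(B_v-A_v)=1-cs-A_v\ge\Delta(s)\ge0 .
\]

Suppose $e=uv$ arrives when $u$ and $v$ have ages $s$ and $s'$. Then
\begin{align*}
qA_uA_v+pB_uB_v&=(1-cs)(1-cs')+pq\,(B_u-A_u)(B_v-A_v)\\
&\ge(1-cs)(1-cs')+\frac qp\,\Delta(s)\Delta(s').
\end{align*}
The last expression is concave in each of $s$ and $s'$ separately, so its minimum
on $[0,1]^2$ is at a corner. If $s=0$ or $s'=0$, it is at least $1-c>c$. At
$s=s'=1$, it is at least
\[
0.6157^2+\frac{0.915}{0.085}\cdot0.0222^2>0.38439>c .
\]
If $a_e=b$, then $r_e=0\le B_uB_v$. Otherwise $a_e=A_uA_v$, and
$pr_e=c-qA_uA_v\le pB_uB_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Toss one coin. With probability $q$ run the scheme of Lemma~\ref{lem:indep} for
the first plan, and otherwise run it for the second. Each edge is selected with
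probability at least
$(qa_e+pr_e-2\varepsilon^{1/3})x_e=(c-2\varepsilon^{1/3})x_e$.
\end{proof}

\section{An Upper Bound for General Graphs}\label{sec:hard}

Theorem~\ref{thm:bip} allows large probabilities, and Theorem~\ref{thm:small}
allows odd cycles. Our last result shows that when both are present, the optimal
constant falls below $\alpha$.

\begin{theorem}\label{thm:hard}
There is an instance on a simple graph for which no OCRS is $0.38$-selectable,
even if it knows the arrival order.
\end{theorem}

\subsection{The Instance}

Let $\theta=10^{-5}$, $L=\theta^{-2}$ and $n=6\theta^{-2}$. The graph is built in
levels $0,1,\dots,L$. Level $0$ consists of $n^{L+1}$ vertices called
\emph{anchors}. Level $k\ge1$ consists of $n^{L+1-k}$ \emph{gadgets}. Each gadget
has three new vertices $z,u,v$, and $u$ is its anchor. Let $\nu_k$ be the uniform
distribution on the anchors of level $k$, and define the moving average
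\[
\pi_0=\nu_0,\qquad \pi_k=(1-\theta)\pi_{k-1}+\theta\nu_k .
\]
The levels arrive in increasing order, one gadget at a time. A gadget of level
$k$ presents its edges in four stages.
\begin{enumerate}
\item The edges $zu$ and $zv$, each with probability $(1-\theta)/2$.
\item An edge $ua$ with probability $(1-\theta)\pi_{k-1}(a)/2$, for every anchor
$a$ of a lower level.
\item An edge $va$ with the same probability, for every such $a$.
\item The edge $uv$, with probability $1/n$.
\end{enumerate}

We defer the proofs of the next two lemmas to Appendix~\ref{app:proofs}. The
second is an elementary estimate.

\begin{lemma}\label{lem:feasible}
These probabilities lie in the matching polytope.
\end{lemma}

\begin{lemma}\label{lem:numeric}
If $f\in[0,1]$ and $y=\exp(-f/2)$, then
\[
(0.9-y)(1-f)+\tfrac12(y-y^2-0.2)^+\le0.0639 .
\]
\end{lemma}

\subsection{Analysis}

Fix any scheme. Call an anchor \emph{open} if it belongs to level $0$, or if it
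is free when the stage-4 edge of its own gadget arrives. Later gadgets can be
matched only to open anchors. Let $f_k$ be the $\pi_k$-measure of the open
anchors. It is determined once level $k$ has been processed.

Consider a gadget of level $k$, and condition on the entire history before that
level. Let
\begin{itemize}
\item $h$ be the probability that $u$ is matched in stage 1 or 2;
\item $m$ be the probability that $zv$ is selected;
\item $r$ be the probability that $v$ is matched in stage 3;
\item $t$ be the probability that $u$ and $v$ are both free when $uv$ arrives.
\end{itemize}

\begin{lemma}\label{lem:gadget}
Let $f=f_{k-1}$ and $\psi(f)=0.9-\exp(-f/2)$. Then
\[
t+0.9h+0.8m+r\le1.0639-\psi(f)\big((1-h)-f\big).
\]
\end{lemma}

\begin{proof}
Let $y=\exp(-f/2)$. For $0\le\xi\le2\theta$ we have
$1-(1-\theta)\xi\ge\exp(-\xi)$, and every anchor has $\pi_{k-1}(a)\le\theta$.
So the probability that some stage-2 edge to an open anchor is active is at most
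$1-y$. This event is independent of everything that happens before stage 2. The
same holds for stage 3.

Let $s$ be the probability that $zv$ is selected and $u$ is matched in stage 1
or 2. If $zv$ is selected then $zu$ is not, so $u$ needs a stage-2 edge. Hence
$s\le(1-y)m$. The only other way for both $u$ and $v$ to be matched before
stage 4 is that $u$ is matched, $zv$ is not selected, and $v$ is matched in
stage 3. So both are matched with probability at most
\[
s+(1-y)(h-s)=(1-y)h+ys\le(1-y)h+y(1-y)m .
\]
By inclusion--exclusion, $t\le1-h-m-r+(1-y)h+y(1-y)m$. Since $m\le1/2$, it
follows that
\[
t+0.9h+0.8m+r\le1+(0.9-y)h+\tfrac12(y-y^2-0.2)^+ .
\]
Now write $h=(1-f)-((1-h)-f)$ and apply Lemma~\ref{lem:numeric}.
\end{proof}

The last term in Lemma~\ref{lem:gadget} measures how far the gadget moves the
average $f$. It cancels when we sum over the levels.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
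Suppose the scheme is $c$-selectable. For every gadget,
\[
\ex t\ge c,\qquad \ex h\ge(1-\theta)c,\qquad
\ex m\ge\tfrac12(1-\theta)c,\qquad \ex r\ge\tfrac12(1-\theta)c .
\]
Hence $\ex{t+0.9h+0.8m+r}\ge2.8(1-\theta)c$.

Averaged over the gadgets of level $k$, the quantity $(1-h)-f_{k-1}$ equals the
conditional expectation of $(f_k-f_{k-1})/\theta$. So Lemma~\ref{lem:gadget}
gives
\begin{equation}\label{eq:level}
2.8(1-\theta)c\le1.0639-\frac1\theta\ex{\psi(f_{k-1})(f_k-f_{k-1})}.
\end{equation}
Let $\Psi$ be an antiderivative of $\psi$. On $[0,1]$ we have $|\psi|\le1$ and
$|\psi'|\le1/2$. Also $|f_k-f_{k-1}|\le\theta$. By Taylor's theorem,
\[
\psi(f_{k-1})(f_k-f_{k-1})\ge\Psi(f_k)-\Psi(f_{k-1})-\theta^2/4 .
\]
We average \eqref{eq:level} over $k=1,\dots,L$. The terms in $\Psi$ telescope, and
\[
2.8(1-\theta)c\le1.0639+\frac1{\theta L}+\frac\theta4\le1.06392 .
\]
Therefore $c<0.37998$.
\end{proof}

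The proof is unchanged if each stage-1 edge is split into many parallel edges
with the same total probability. So Theorem~\ref{thm:small}, unlike
Theorem~\ref{thm:bip}, does not extend to graphs with parallel edges.

\section{Conclusion and Open Problems}\label{sec:conclusion}

The independence benchmark is not the optimal selectability for matchings. One
shared coin is enough to beat it in bipartite graphs and under vanishing
probabilities, while in general graphs the optimum lies strictly below it.

The exact constants remain open. With vanishing probabilities, the answer is now
between $0.3843$ and the bound $0.390$ of~\cite{MMN24}. We do not know whether
bipartite graphs have the same constant, that is, whether superstars can hurt at
all in the absence of odd cycles. Our bipartite scheme loses against
Theorem~\ref{thm:small} mainly because a pretended edge blocks two vertices that
are in fact free. It would be interesting to reuse them.

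Our schemes rely on the order being fixed in advance, since the shortfalls are
averages over the activations. Can the benchmark be beaten when the adversary
chooses the next edge after seeing which earlier edges were active?

\appendix

\section{Further Related Work}

Contention resolution was developed by Chekuri, Vondr\'ak and
Zenklusen~\cite{CVZ14} as a rounding tool, and moved online by Feldman, Svensson
and Zenklusen~\cite{FSZ16}. Lee and Singla~\cite{LS18} related online schemes to
ex-ante prophet inequalities and obtained the optimal constant $1/2$ for
matroids. MacRury, Nuti and Vondr\'ak~\cite{MNV26} study matchoids, which
generalize both matchings and matroid intersections.

Larger constants are possible for matchings when the edges arrive in random
order~\cite{MMG23,MMN24}, or when all active edges are seen at
once~\cite{GL17,BZ22,NV23}. The splitting argument of~\cite{EHLM20} is closely
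related to the sharding framework that Harb~\cite{Har25} applies to several
prophet inequalities.

\section{Appendix: Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gibbs}]
Since $b<1$ and all $x_e>0$, the point $bx$ lies in the interior of the matching
polytope. So the function
\[
\eta\mapsto\log\sum_M\exp\Big(\sum_{e\in M}\eta_e\Big)-b\sum_e\eta_ex_e
\]
on $\mathbb R^E$ tends to infinity as $\|\eta\|\to\infty$, and it has a
minimizer. Its gradient vanishes there, which says that the weights
$\lambda_e=\exp(\eta_e)$ have the required marginals.

Let $Z(H)$ be the total weight of the matchings of a subgraph $H$. Then
$F_u=Z(G-u)/Z(G)$, and $b\,x_e=\lambda_eZ(G-u-v)/Z(G)$ for $e=uv$. It remains to
show that
\[
Z(G-u)\,Z(G-v)\le Z(G)\,Z(G-u-v).
\]
Take a matching $M$ that misses $u$ and a matching $M'$ that misses $v$. Let $P$
be the component of $u$ in $M\triangle M'$. It is a path starting at $u$,
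possibly with no edges. It enters the side of $v$ only along edges of $M'$, so it
does not contain $v$. Therefore $M'\triangle P$ misses both $u$ and $v$. The map
$(M,M')\mapsto(M\triangle P,M'\triangle P)$ preserves the product of the weights.
It also preserves the symmetric difference, and hence $P$, so it is injective.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Let $\theta=\varepsilon^{1/3}$, and use the exact selection rule with targets
$\rho_e=(a_e-2\theta)^+x_e$. Say that $e$ is \emph{marked} if it is active and an
independent coin of bias $\rho_e/(x_eP_e)$ comes up heads. Edges are marked
independently, and the rule selects each marked edge whose ends are free. We
prove by induction that $\rho_e\le(1-\theta)x_eP_e$. This shows that the rule is
well defined, and that $e$ is marked with probability at most $(1-\theta)x_e$.

Let $e=uv$, and assume the claim for the earlier edges. Let $H$ be the graph of
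marked edges before $e$, and let $C_u(H)$ be the component of $u$ in $H$. Whether
$u$ is free is determined by $C_u(H)$. Since the targets have been met, $u$ is
free with probability at least $A_u$. The same holds for $v$.

Let $H'$ be an independent copy of $H$. Let $H''$ agree with $H$ on all edges of
$G$ that touch a vertex of $C_u(H)$, and with $H'$ on the others. Then $H''$ has
the same law as $H$, and $C_u(H'')=C_u(H)$. If $C_u(H)$ and $C_v(H')$ share no
vertex, then an edge joining them is absent from both $H$ and $H'$, and so
$C_v(H'')=C_v(H')$. It follows that
\[
P_e\ge A_uA_v-\prob{C_u(H)\text{ and }C_v(H')\text{ share a vertex}} .
\]
Let $X$ be the symmetric matrix of edge probabilities. Its row sums are at most
$1$, and its entries are at most $\varepsilon$ because $G$ is simple. So all
entries of $X^\ell$ are at most $\varepsilon$ for $\ell\ge1$. We take a union
bound over a path from $u$ in $H$ and a path from $v$ in $H'$ that end at the
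same vertex. The last probability is then at most
\[
\sum_{\ell\ge1}(\ell+1)(1-\theta)^\ell(X^\ell)_{uv}
\le\frac{\varepsilon}{\theta^2}=\theta .
\]
By admissibility, $P_e\ge a_e-\theta$. Since $a_e\le1$, we conclude that
$(1-\theta)P_e\ge(a_e-2\theta)^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
By Edmonds' theorem~\cite{Edm65}, we must check that the total probability is at
most $1$ at each vertex, and at most $(|S|-1)/2$ inside each odd set $S$ of
vertices.

Every vertex has total probability at most $1-\theta+1/n$ on the edges of its own
gadget. An anchor of level $j$ also receives at most $n^{-(L+1-j)}$ from each
gadget of a higher level. These amounts sum to at most
$\sum_{i\ge1}n^{-i}\le2/n$. So the total at any vertex is at most
$1-\theta+3/n\le1-\theta/2$.

If $|S|\ge2/\theta$, the total inside $S$ is therefore at most
$(1-\theta/2)|S|/2\le(|S|-1)/2$. Suppose instead that $|S|<2/\theta$. The stage-1
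edges form a forest, so they contribute at most $(1-\theta)(|S|-1)/2$. Every
other edge has probability at most $1/n$, and the graph is simple, so the
remaining edges contribute at most $|S|(|S|-1)/(2n)\le\theta(|S|-1)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numeric}]
The tangent to $\exp(-f/2)$ at $f=0.6$ gives $y\ge0.963-0.3705f$ on $[0,1]$.
Hence
\[
(0.9-y)(1-f)\le-0.3705f^2+0.4335f-0.063 ,
\]
and the maximum of this quadratic is less than $0.06381$. This proves the claim
when $y-y^2\le0.2$. Otherwise we use $y^2\ge1.4y-0.49$, which gives
\[
\tfrac12(y-y^2-0.2)\le0.145-0.2y\le0.0741f-0.0476 .
\]
The sum of the two bounds is $-0.3705f^2+0.5076f-0.1106$, whose maximum is less
than $0.0633$.
\end{proof}

\end{document}
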